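# A short proof of the classification of metric completions over Dedekind domains and tame hereditary algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matoušek classified the completions of $D^b(\operatorname{mod}R)$ with respect to all additive good metrics, where $R$ is a Dedekind domain or a tame hereditary algebra. We give a short proof of the full theorem, treating both classes of rings together. We never modify a given Cauchy sequence. Instead we study its limit one cohomology module at a time, using the fact that endomorphisms of such a module are determined on a finitely generated submodule.

## 1. Introduction

Throughout, $R$ is one of the following:

- a connected commutative noetherian hereditary ring, that is, a Dedekind domain (fields are allowed);
- a connected tame hereditary finite dimensional algebra over an algebraically closed field $K$.

In the first case, *regular module* will mean finitely generated torsion module. In the second case it has its usual meaning, and regular modules are finite dimensional. Put $\mathcal S=D^b(\operatorname{mod}R)\subseteq D(R)$, and let $\mathcal R\subseteq\mathcal S$ be the thick subcategory generated by the regular modules. Write $\mathcal X^\perp=\{Y\in D(R):\operatorname{Hom}(\mathcal X,Y)=0\}$.

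An *additive good metric* $\mathcal M=\{B_n\}_{n\ge1}$ is a sequence of full subcategories of $\mathcal S$, each containing $0$ and closed under extensions and direct summands, such that
$$\Sigma^{-1}B_{n+1}\cup B_{n+1}\cup\Sigma B_{n+1}\subseteq B_n .$$
The intersection $\mathcal B=\bigcap_nB_n$ is thick. Let $R_{\mathcal B}$ be the corresponding universal localisation of $R$.

A sequence $E_1\to E_2\to\cdots$ in $\mathcal S$ is *Cauchy* if, for every $n$, the cone of $E_k\to E_{k+1}$ lies in $B_n$ for $k\gg0$. As in [M1], we use Neeman's description [N, §3] of the completion $\mathfrak S_{\mathcal M}(\mathcal S)$. It is triangle equivalent to the full subcategory
$$\widehat{\mathcal S}=\{E\in D(R): E\text{ is the homotopy colimit of a Cauchy sequence, and }E\in B_n^\perp\text{ for some }n\}.$$

Let $G_n=\{X\in\mathcal S:H^iX=0\text{ for }-n<i\le n\}$, and let $J_n$ be the extension closure of $(B_n\cap G_n)\cup\mathcal B$. The metric $\{J_n\}$ is called $\mathcal M_\infty\vee\mathcal B$ in [M1]. Since $J_n\subseteq B_n$, the equivalence of metrics written there as $\mathcal M=\mathcal M_\infty\vee\mathcal B$ says that *every $J_n$ contains some $B_m$*.

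**Theorem** (Matoušek [M1, Theorem 1.1]). *Let $\mathcal M$ be an additive good metric on $\mathcal S$.*

*(i) If $\mathcal M=\mathcal M_\infty\vee\mathcal B$ and $\mathcal B$ is countably generated as a thick subcategory, then $\widehat{\mathcal S}=D^b(\operatorname{mod}R_{\mathcal B})$.*

*(ii) Otherwise, $\widehat{\mathcal S}=\mathcal B^\perp\cap\mathcal R$.*

### Previous work

The proof in [M1] repeatedly replaces Cauchy sequences by better ones, using an extension of a lemma of Cummings and Gratz [CG, Lemma 3.17]. It proves idempotent completeness of completions by truncating Cauchy sequences. It then compares completions for several auxiliary constant metrics, separately for the two classes of rings, using the known classifications of thick subcategories.

The sequel [M2] develops a theory of continuous functors between categories with metrics, and uses it to compare completions for constant metrics with Verdier quotients. It obtains the analogous classification for domestic and tubular weighted projective lines, with the quotient by $\mathcal B$ as the answer in case (i). The domestic lines are derived equivalent to tame hereditary algebras. We do not treat the tubular case.

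### What is new

The contribution is the proof. It uses no result of [M1], [M2] or [CG], no auxiliary completions, and no quoted classification of thick or localising subcategories. There are three simplifications.

1. One sorting argument (Lemma 1) replaces the metric by a descending chain of thick subcategories. The condition $\mathcal M=\mathcal M_\infty\vee\mathcal B$ says exactly that this chain stabilises.
2. In (i), one four-term complex replaces the idempotent completeness theorem for completions.
3. In (ii), one test module shows that each $H^iE$ is a direct limit of regular modules. The property of endomorphisms in Lemma 3 then forces finite generation. This removes all need to modify Cauchy sequences.

I have kept three ideas from [M1]: the small object argument, the use of $P\oplus\Sigma^3P$, and testing against a homogeneous simple module. The second assertion of Lemma 2(a) is a form of [M1, Lemma 4.5]. Lemma 3 rests on Neeman's factorisation property for maps out of a Cauchy limit [N], and its boundedness assertion is due to Matoušek [M0, Proposition 3.1]. Lemma 4 is essentially due to Dichev [Di]; see also [IPT]. All of these are proved below.

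## 2. Standard facts

We use the following background, none of which concerns metrics.

**(H) Hereditary rings.** Over a hereditary ring, every complex $X$ is isomorphic in the derived category to $\bigoplus_i\Sigma^{-i}H^iX$. For modules $M,N$, the group $\operatorname{Hom}(\Sigma^{-i}M,\Sigma^{-j}N)=\operatorname{Ext}^{i-j}(M,N)$ vanishes unless $i-j\in\{0,1\}$. Hence a thick subcategory of $\mathcal S$ is generated by the modules it contains. These modules are closed under kernels, cokernels and images, because $\operatorname{cone}f\cong\Sigma\ker f\oplus\operatorname{coker}f$. Every $X\in\mathcal S$ is perfect, so $\operatorname{Hom}(X,-)$ takes homotopy colimits of sequences to direct limits.

**(L) Universal localisation** [KŠ, §3 and Theorem 6.1]. The ring $R_{\mathcal B}$ is hereditary, so $D^b(\operatorname{mod}R_{\mathcal B})$ is its category of perfect complexes. Restriction identifies $D(R_{\mathcal B})$ with the full subcategory $\mathcal B^\perp\subseteq D(R)$. The inclusion has left adjoint $L=-\otimes^{\mathbf L}_RR_{\mathcal B}$. Thus $L\mathcal B=0$, and $Y\cong LY$ naturally for $Y\in\mathcal B^\perp$. For a module $M$, the complex $L\Sigma^{-i}M$ has cohomology only in degrees $i-1$ and $i$.

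**(T) Tubes.** The regular modules form an extension closed abelian subcategory of $\operatorname{mod}R$. It is a direct sum of subcategories called *tubes*, with no Hom or Ext between different tubes. Each tube is equivalent to the category of finitely generated $\Lambda$-modules killed by a power of $\pi$, for the following noetherian ring $\Lambda$ and central element $\pi$.

- In the Dedekind case there is one tube for each nonzero prime $\mathfrak p$. Here $\Lambda=R_{\mathfrak p}$ and $\pi$ is a uniformiser.
- In the tame case $\Lambda$ is the path algebra of an oriented cycle with $r$ vertices, and $\pi$ is the sum of the paths of length $r$. For all but finitely many tubes $r=1$. See [Ri, §§3.1, 3.6].

A tube is *homogeneous* if $\Lambda/\pi$ is a field. All but finitely many tubes are homogeneous. Each ring $\Lambda/\pi^m$ is artinian serial. So it has finitely many indecomposable modules, all of finite length, and every module over it is a direct sum of copies of these [AF, §32].

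**(E) The Euler form** [CB, §§4, 7]. In the tame case, $\langle M,N\rangle=\dim\operatorname{Hom}(M,N)-\dim\operatorname{Ext}^1(M,N)$ is a bilinear function of the dimension vectors. There is a vector $\delta$ with the following two properties.

- If $M\neq0$ and $\langle M,M\rangle\le0$, then the dimension vector of $M$ is a positive multiple of $\delta$.
- If $P$ is indecomposable and not regular, then $\operatorname{End}P=K$, $\operatorname{Ext}^1(P,P)=0$ and $\langle P,\delta\rangle=-\langle\delta,P\rangle\ne0$.

## 3. Metrics and limits

**Lemma 1.** *Let $\mathcal V\subseteq\mathcal S$ contain $0$ and be closed under extensions and summands. Let $X$ be an iterated extension of objects $\Sigma^{-i}M$ with $M\in\operatorname{mod}R$. If the factors with $|i|\le1$ lie in $\mathcal V$, then $H^0X\in\mathcal V$.*

*Proof.* Write $X\in X_1*\cdots*X_r$, where $*$ is the usual associative operation of forming extensions. Suppose that $X_p=\Sigma^{-i}M$ and $X_{p+1}=\Sigma^{-j}N$ with $i<j$. Then
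$$\operatorname{Hom}(X_{p+1},\Sigma X_p)=\operatorname{Ext}^{j-i+1}(N,M)=0,$$
so the extension of these two factors splits and we may swap them. We can therefore sort the factors by decreasing degree.

This gives $X\in X^+*Y*X^-$, where $Y\in\mathcal V$, the cohomology of $X^+$ lies in degrees $\ge2$, and that of $X^-$ lies in degrees $\le-2$. The long exact sequences give $H^0X\cong H^0Y$, which is a summand of $Y$. ∎

Let $\mathcal C_n$ be the thick subcategory generated by the modules in $B_n$. Then $\mathcal C_1\supseteq\mathcal C_2\supseteq\cdots\supseteq\mathcal B$.

**Lemma 2.**

*(a) If $X\in B_{n+|i|}$, then $H^iX\in\mathcal C_n$. Every module in $\mathcal C_{n+1}$ lies in $B_n$. Hence $\bigcap_n\mathcal C_n=\mathcal B$.*

*(b) A complex $Y\in D(R)$ with bounded cohomology lies in some $B_n^\perp$ if and only if it lies in some $\mathcal C_n^\perp$.*

*(c) $\mathcal M=\mathcal M_\infty\vee\mathcal B$ if and only if the chain $(\mathcal C_n)$ stabilises.*

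*Proof.* (a) The summand $\Sigma^{-i}H^iX$ of $X$ lies in $B_{n+|i|}$, so the module $H^iX$ lies in $B_n$. A module in $\mathcal C_{n+1}$ is a summand of an iterated extension $X'$ of shifts of modules in $B_{n+1}$. It is then a summand of $H^0X'$, which lies in $B_n$ by Lemma 1. So the thick subcategories $\bigcap\mathcal C_n$ and $\mathcal B$ contain the same modules.

(b) By (H) there is $a\ge 0$ such that $\operatorname{Hom}(\Sigma^{-i}M,Y)=0$ for all modules $M$ and all $|i|>a$. If $Y\in\mathcal C_n^\perp$, then $Y\in B_{n+a}^\perp$ by (a). If $Y\in B_n^\perp$, then $Y\in\mathcal C_{n+a}^\perp$, because $\Sigma^{-i}M\in B_n$ whenever $M\in B_{n+a}$ and $|i|\le a$.

(c) Suppose that the chain stabilises, so that $\mathcal C_m=\mathcal B$ for some $m$. Let $X\in B_{m+n}$. Its summands $\Sigma^{-i}H^iX$ lie in $\mathcal B$ for $|i|\le n$, and in $B_n\cap G_n$ for $|i|>n$. Thus $B_{m+n}\subseteq J_n$.

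Conversely, suppose that $B_m\subseteq J_2$. Objects of $G_2$ have no cohomology in degrees $-1,0,1$. So Lemma 1, with $\mathcal V=\mathcal B$, shows that every module in $B_m$ lies in $\mathcal B$. Thus $\mathcal C_m=\mathcal B$. ∎

Given $E\in\widehat{\mathcal S}$, we fix a Cauchy sequence $(E_k)$ with homotopy colimit $E$, and write $Z_k$ for the cone of $E_k\to E_{k+1}$. By Lemma 2(a),
$$\text{for each }i\text{ and }n,\qquad H^iZ_k\in\mathcal C_n\quad\text{for }k\gg0. \tag{1}$$
Here and below, the bound on $k$ may depend on $i$.

Call a module $H$ *finitely determined* if it has a finitely generated submodule $U$ such that no nonzero endomorphism of $H$ vanishes on $U$.

**Lemma 3.** *If $E\in\widehat{\mathcal S}$, then every $H^iE$ is finitely determined, and $H^iE=0$ for $|i|\gg0$.*

*Proof.* For $k\gg0$ we have $\operatorname{Hom}(Z_k,E)=0$. So $\operatorname{Hom}(E_{k+1},E)\to\operatorname{Hom}(E_k,E)$ is injective, and $\operatorname{Hom}(\Sigma E_{k+1},E)\to\operatorname{Hom}(\Sigma E_k,E)$ is surjective. The Milnor sequence
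$$0\to{\varprojlim}^1\operatorname{Hom}(\Sigma E_k,E)\to\operatorname{End}E\to\varprojlim\operatorname{Hom}(E_k,E)\to0$$
then shows that $\operatorname{End}E\to\operatorname{Hom}(E_k,E)$ is injective for some $k$.

Represent $E_k$ by a bounded complex $P$ of finitely generated projectives. Represent $E$ by the complex with terms $H^iE$ and zero differential. Then $E_k\to E$ is given by a chain map $u$. An endomorphism of $H^iE$ vanishing on $u(P^i)$ extends by zero to an endomorphism $f$ of $E$ with $fu=0$. Hence $f=0$ in $D(R)$, and so $H^if=0$. If $P^i=0$, this applies to the identity of $H^iE$. ∎

## 4. Proof of (i)

By Lemma 2, $\mathcal C_n=\mathcal B$ for $n\gg0$.

**The inclusion $\subseteq$.** Let $E\in\widehat{\mathcal S}$. Then $E\in\mathcal B^\perp$, so $E\cong LE\cong\operatorname{hocolim}LE_k$. By (1) and (L), for each $i$ we have $H^i(LZ_k)=0$ for $k\gg0$. Hence $H^i(LE)\cong H^i(LE_k)$ for $k\gg0$. Up to shift, this module is a summand of the perfect $R_{\mathcal B}$-complex $LE_k$. Since $E$ has bounded cohomology by Lemma 3, it lies in $D^b(\operatorname{mod}R_{\mathcal B})$.

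**The inclusion $\supseteq$.** Let $\mathcal I\subseteq D(R_{\mathcal B})$ be the full subcategory of objects isomorphic to $LX$ for some $X\in\mathcal S$.

*Step 1: $\mathcal I\subseteq\widehat{\mathcal S}$.* List all shifts of a countable set of generators of $\mathcal B$ as $T_1,T_2,\dots$, with each occurring infinitely often. Given $X\in\mathcal S$, put $X_1=X$ and form triangles
$$T_k^{\oplus n_k}\to X_k\to X_{k+1}\to\Sigma T_k^{\oplus n_k}.$$
Here the components of the first map are chosen to generate $\operatorname{Hom}(T_k,X_k)$, which is finitely generated over $R$ in the Dedekind case and over $K$ in the tame case.

The sequence $(X_k)$ has cones in $\mathcal B$, so it is Cauchy. Every map $T_k\to X_k$ becomes zero in $X_{k+1}$, so $Y=\operatorname{hocolim}X_k$ lies in $\mathcal B^\perp$. The functor $L$ inverts all the maps $X_k\to X_{k+1}$, and hence the maps $u_k\colon X_k\to Y$. Thus $LX\cong LY\cong Y$. This complex has bounded cohomology, so it lies in $\widehat{\mathcal S}$ by Lemma 2(b).

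*Step 2: $\mathcal I$ is a triangulated subcategory.* It is closed under shifts. Let $f\colon LX'\to LX\cong Y$ be a morphism, with $X'\in\mathcal S$ and $Y$ as in Step 1. The composite $X'\to LX'\to Y$ factors as $u_kg$ for some $g\colon X'\to X_k$. Applying $L$ identifies $f$ with $Lg$. So $\operatorname{cone}f\cong L(\operatorname{cone}g)\in\mathcal I$.

*Step 3: $\mathcal I$ contains every finitely generated projective $R_{\mathcal B}$-module $P$.* Write $P$ as the image of an idempotent $e$ on a finitely generated free $R_{\mathcal B}$-module $F$. Since $R_{\mathcal B}=LR\in\mathcal I$, Step 2 shows that the complex
$$F\xrightarrow{1-e}F\xrightarrow{\ e\ }F\xrightarrow{1-e}F\qquad\text{(in degrees }-3,\dots,0)$$
is isomorphic to $LX$ for some $X\in\mathcal S$. Its cohomology is $P$ in degrees $-3$ and $0$, and zero elsewhere.

Let $X'=H^0X\oplus\Sigma^{-1}H^1X$, a summand of $X$. By (L), the summand $LX'$ of $LX$ has cohomology only in degrees $-1,0,1$, and $H^0(LX')=H^0(LX)$. Hence $LX'\cong P$.

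The three steps give $D^b(\operatorname{mod}R_{\mathcal B})\subseteq\mathcal I\subseteq\widehat{\mathcal S}$. ∎

## 5. Proof of (ii)

### Preliminaries on modules

A *brick* is a module of finite length whose endomorphism ring is a division ring. Any other nonzero module of finite length has a nonzero non-invertible endomorphism, and is an extension of its image by its kernel. By induction on length, a module of finite length in a thick subcategory $\mathcal C$ is an iterated extension of bricks in $\mathcal C$. In particular, *every thick subcategory of $\mathcal R$ is generated by its bricks*.

On a brick in a tube, $\pi$ acts nilpotently and hence as zero. So each tube contains finitely many bricks up to isomorphism. A homogeneous tube contains exactly one, which we call a *point*. Thus all but finitely many regular bricks are points.

For a point $t$ and $M\in\operatorname{mod}R$,
$$\operatorname{Hom}(t,M)=0=\operatorname{Ext}^1(t,M)\quad\Longrightarrow\quad M\text{ is regular}. \tag{2}$$
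Indeed, in the Dedekind case a non-torsion $M$ has a projective summand $P\ne0$, and $\operatorname{Ext}^1(R/\mathfrak p,P)\cong P/\mathfrak pP\ne0$. In the tame case $t$ has the nonsplit self-extension $\Lambda/\pi^2$, so $\langle t,t\rangle\le0$. By (E), $\langle t,P\rangle\neq0$ for every non-regular indecomposable $P$.

**Lemma 4.** *The thick subcategories of $\mathcal S$ not contained in $\mathcal R$ are finitely generated and satisfy the descending chain condition.*

*Proof.* Such a subcategory $\mathcal C$ contains a non-regular indecomposable module. In the Dedekind case this module is a projective generator, so $\mathcal C=\mathcal S$.

In the tame case, consider sequences $P_1,\dots,P_r$ of bricks without self-extensions such that $P_1$ is not regular and $\operatorname{Ext}^*(P_i,P_j)=0$ for $i<j$. The matrix $(\langle P_i,P_j\rangle)$ is unitriangular, so $r$ is at most the number $N$ of simple $R$-modules. By (E), $\mathcal C$ contains such a sequence of length one. We claim that any such sequence in $\mathcal C$ which does not generate $\mathcal C$ can be extended in $\mathcal C$.

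Take $X\in\mathcal C$ outside $\operatorname{thick}(P_1,\dots,P_r)$. For $i=1,\dots,r$ in turn, replace $X$ by the cone of the evaluation map
$$\textstyle\bigoplus_j\operatorname{Hom}(\Sigma^jP_i,X)\otimes_K\Sigma^jP_i\to X .$$
This achieves $\operatorname{Ext}^*(P_i,X)=0$ and preserves the same condition for smaller $i$. The final $X$ still lies in $\mathcal C$ and outside $\operatorname{thick}(P_1,\dots,P_r)$. So the thick subcategory
$$\{X\in\mathcal C:\operatorname{Ext}^*(P_i,X)=0\text{ for all }i\}$$
is nonzero and contains a brick $M$. Since $\langle P_1,M\rangle=0$, (E) gives $\langle M,M\rangle>0$, that is, $\operatorname{Ext}^1(M,M)=0$. So we may take $P_{r+1}=M$, proving the claim.

Thus every such sequence in $\mathcal C$ extends to one that generates $\mathcal C$. Applying this upwards along a finite strict chain of subcategories not contained in $\mathcal R$, we see that the chain has at most $N$ members. ∎

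**Lemma 5.** *A finitely determined module $H$ which is a direct limit of regular modules is finitely generated and regular.*

*Proof.* Let $U\subseteq H$ be as in the definition. Any direct sum decomposition of $H$ has only finitely many nonzero terms, because the projections onto almost all terms vanish on $U$. Each summand is again finitely determined, by the projection of $U$. By (T), $H$ is a direct sum of modules each of which is a direct limit from one tube. So we may assume that only one tube is involved.

The equivalence in (T) is between categories of finitely presented modules. It therefore extends to their closures under direct limits, both of which are the ind-completion of the tube. In particular $\pi$ acts on $H$ as a locally nilpotent endomorphism. Some power $\pi^m$ vanishes on $U$, and hence on $H$. So $H$ corresponds to a $\Lambda/\pi^m$-module, and by (T) it is a direct sum of regular modules. We have seen that this sum is finite. ∎

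### The two inclusions

Assume that the hypothesis of (i) fails. By Lemma 2, either $(\mathcal C_n)$ does not stabilise, or it stabilises at $\mathcal B$ and $\mathcal B$ is not countably generated. In both cases Lemma 4 gives
$$\mathcal C_n\subseteq\mathcal R\qquad\text{for }n\gg0 .$$

**The inclusion $\supseteq$.** Let $Y\in\mathcal B^\perp\cap\mathcal R$. The cohomology of $Y$ involves finitely many tubes, and these contain finitely many bricks. Since $\bigcap\mathcal C_n=\mathcal B$, for $n\gg0$ every brick of $\mathcal C_n$ lies either in $\mathcal B$ or in a tube not involved in $Y$. Hence $Y\in\mathcal C_n^\perp$. Lemma 2(b) and the constant sequence show that $Y\in\widehat{\mathcal S}$.

**The inclusion $\subseteq$.** Let $E\in\widehat{\mathcal S}$. By Lemmas 3 and 2(b), we can fix $n$ with $\mathcal C_n\subseteq\mathcal R$ and $E\in\mathcal C_n^\perp\subseteq\mathcal B^\perp$. We claim that there is a point $t\in\mathcal C_n$ such that
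$$\text{for each }i,\qquad\operatorname{Ext}^*(t,H^iZ_k)=0\quad\text{for }k\gg0. \tag{3}$$

- If the chain does not stabilise, then infinitely many bricks of $\mathcal C_n$ eventually leave it. One of them is a point $t$, say $t\notin\mathcal C_m$ with $m>n$. Then $\mathcal C_m$ is generated by bricks from other tubes, so (3) follows from (1).
- If $\mathcal B$ is not countably generated, then it contains uncountably many points. Those modules $H^iZ_k$ which are regular involve only countably many tubes in total. Choose a point $t\in\mathcal B$ outside these tubes. By (1), for each $i$ the module $H^iZ_k$ is regular for $k\gg0$, so (3) holds.

By (H), for every $X\in\mathcal S$ we have
$$\operatorname{Hom}(\Sigma^{-i}t,X)\cong\operatorname{Hom}(t,H^iX)\oplus\operatorname{Ext}^1(t,H^{i-1}X). \tag{4}$$
By (3) and (4), for each $i$ the maps in the direct system $\big(\operatorname{Hom}(\Sigma^{-i}t,E_k)\big)_k$ are eventually isomorphisms. Its limit is $\operatorname{Hom}(\Sigma^{-i}t,E)$, which vanishes because $t\in\mathcal C_n$. So its terms are eventually zero.

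By (4) and (2), for each $i$ the module $H^iE_k$ is regular for $k\gg0$. Thus $H^iE=\varinjlim_kH^iE_k$ is a direct limit of regular modules. By Lemmas 3 and 5 it is finitely generated and regular, and it vanishes for $|i|\gg0$. Hence $E\in\mathcal B^\perp\cap\mathcal R$. ∎
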